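\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\divg}{div}

\title{Short proofs of effective versions of the positive mass theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(M,g)$ be an asymptotically flat $3$-manifold of non-negative scalar curvature. A.~Carlotto, O.~Chodosh, and M.~Eichmair proved a rigidity theorem for stable minimal surfaces in $(M,g)$, applied it to large stable CMC surfaces, and confirmed R.~Schoen's conjecture that only Euclidean space contains a non-compact area-minimizing boundary. We give short proofs of these three results. An estimate for the area of intrinsic balls shows that every unbounded complete stable minimal immersion is a proper embedding of a flat, totally geodesic plane. Schoen's conjecture then follows from one comparison of areas, without constructing a foliation.
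\end{abstract}

\maketitle

\section{Introduction}

Minimal surfaces have been a basic tool in the study of isolated gravitating systems since R.~Schoen and S.-T.~Yau proved the positive mass theorem \cite{SY}. In their argument, negative mass produces an unbounded area-minimizing surface, and positive scalar curvature rules it out. A.~Carlotto, O.~Chodosh, and M.~Eichmair \cite{CCE} determined what survives when the scalar curvature is merely non-negative. Here we give simpler proofs of the three central results of their paper.

Our conventions are those of \cite{CCE} and are collected in Appendix \ref{app:conv}. In particular, the metric is not required to decay at any definite rate. The results we quote are stated in Appendix \ref{app:quoted}. We use neither the positive mass theorem nor any result proven in \cite{CCE}.

We begin with the mechanism found by Schoen and Yau. By the Gauss equation, the stability inequality for a minimal immersion $\varphi:\Sigma\to M$ reads
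\begin{equation}\label{eq:q}
q(f):=\int_\Sigma |\nabla f|^2+(K-Q)f^2\ \geq\ 0,\qquad\text{where}\quad Q=\tfrac12\big(|h|^2+R\circ\varphi\big).
\end{equation}
If $\Sigma$ has total curvature zero and $f=1$ can be used as a test function, then $Q\geq0$ forces $Q=0$. Earlier proofs justify this by determining the shape of $\Sigma$ at infinity, and that is where properness and embeddedness enter. It suffices to know much less: that large intrinsic balls have, to leading order, at least Euclidean area. This can be read off from a single sheet of the immersion.

\begin{theorem}\label{thm:planes}
Let $(M,g)$ be an asymptotically flat $3$-manifold with $R\geq0$, and let $\varphi:\Sigma\to M$ be an unbounded complete stable minimal immersion. Then $\Sigma$ is isometric to $\R^2$, $\varphi$ is a totally geodesic proper embedding, and $R\circ\varphi=0$.
\end{theorem}

For proper embeddings this is due to A.~Carlotto \cite{Car}. Theorem \ref{thm:planes} contains the reduction theorem \cite[Theorem 1.4]{CCE}, whose proof rests on a mountain pass lemma, the rigidity of stable cylinders, quotients of immersions, and the extraction of a top sheet. None of these is needed here. We obtain the following consequence, which is \cite[Theorem 1.5]{CCE} without the hypothesis that the immersion does not cross itself.

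\begin{theorem}\label{thm:schw}
Let $(M,g)$ be asymptotic to Schwarzschild with mass $m>0$, with $R\geq0$ and horizon boundary. Then every complete stable minimal immersion into $M$ is an embedding onto a component of $\partial M$.
\end{theorem}

The examples of A.~Carlotto and R.~Schoen \cite{CS} show that the planes of Theorem \ref{thm:planes} do occur in manifolds that are not flat. Schoen conjectured that they then fail to minimize area. This was proven by O.~Chodosh and M.~Eichmair.

\begin{theorem}[{\cite[Theorem 1.6]{CCE}}]\label{thm:schoen}
Let $(M,g)$ be an asymptotically flat $3$-manifold with $R\geq0$ whose boundary is minimal or empty. If $(M,g)$ contains a non-compact area-minimizing boundary $\Sigma$, then it is isometric to $\R^3$.
\end{theorem}

Their proof develops ideas of M.~Anderson and L.~Rodr\'iguez \cite{AR} and of G.~Liu \cite{Liu}. It perturbs the metric in a small ball next to $\Sigma$ and, after two limits, finds a second area-minimizing plane. Shrinking the ball gives planes that converge to $\Sigma$. A linearization along these planes shows that the curvature tensor vanishes on $\Sigma$, and a continuity argument spreads this over $M$. The later works \cite{CEM,EK,HSY} also proceed by constructing families of minimizers.

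We deform the metric globally instead. If $g$ is not flat, we change it inside an arbitrarily large ball so that the scalar curvature becomes positive there. The conformal factor behaves like $1-b|x|^{-2}$, and $|x|^{-2}$ is not integrable over a plane, so $\Sigma$ loses as much area as we please. A minimizer for the new metric must lose at least as much. By Theorem \ref{thm:planes} it cannot, because its unbounded part avoids the ball. This is the whole proof, and it is the same whether or not $M$ has boundary.

Finally, we turn to constant mean curvature surfaces.

\begin{theorem}[{\cite[Theorem 1.10]{CCE}}]\label{thm:cmc}
Let $(M,g)$ be an asymptotically flat $3$-manifold with $R\geq0$ and horizon boundary. Suppose that $R$ does not vanish identically on any properly embedded, totally geodesic, flat plane. Then the connected closed volume-preserving stable CMC surfaces that meet a given compact set have uniformly bounded area.
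\end{theorem}

Our proof needs no analysis of sheeting and no distinction between bounded and unbounded local area.

Several ingredients are borrowed. Testing stability with functions of intrinsic distance goes back to A.~V.~Pogorelov \cite{Pog}; see also \cite{GL,CM,BC}. Closest to Proposition \ref{prop:surface} is the work of O.~Munteanu, C.-J.~Sung, and J.~Wang \cite{MSW}, who obtain the sharp area bound for stable minimal surfaces in $\R^3$ from a logarithmic test function. Its last step adapts an argument in \cite{FCS}. The convexity of $|x|^2$ along the surface is used in \cite{White} and \cite{CCE}. Deforming in the direction of the Ricci tensor is the method of the rigidity proof in \cite{SY}, and truncating a superharmonic conformal factor is an idea of J.~Lohkamp \cite{Loh}. Inequality \eqref{eq:compare} is a quantitative form of the comparison that keeps the minimizers in \cite{CCE} from escaping. Section \ref{sec:bounded} follows \cite[Section 3]{CCE} and is included for completeness; Theorems \ref{thm:planes} and \ref{thm:schoen} do not depend on it.

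\section{Area growth of stable minimal immersions}

Given a complete surface $\Sigma$ with a base point $o$, we write $d$ for the intrinsic distance from $o$ and $A(s)$ for the area of $\{d<s\}$.

\begin{lemma}\label{lem:growth}
Let $(M,g)$ be asymptotically flat, let $\varphi:\Sigma\to M$ be an unbounded complete stable minimal immersion, and put $\rho=|\varphi|$.
\begin{enumerate}[(i)]
\item There is a unit speed geodesic $\gamma:[0,\infty)\to\Sigma$ starting at $o$ along which $\rho$ is unbounded. Every such geodesic satisfies $(\rho\circ\gamma)'(s)\to1$ as $s\to\infty$.
\item We have
\begin{equation}\label{eq:growth}
\liminf_{s\to\infty}\frac{A(s)}{\pi s^2}\geq1.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $y_j\in\Sigma$ and $s_j\to\infty$ are such that $\varphi(y_j)/s_j$ converges in $\R^3\setminus\{0\}$. By \ref{q:curv}, $\rho|h|$ is bounded. Hence the immersions $\varphi/s_j$, based at $y_j$, subconverge in $C^2_{loc}$ to a stable minimal immersion into $\R^3\setminus\{0\}$ that is complete away from the origin. By \ref{q:GL}, this \emph{blow-down} is a covering of $\Pi\setminus\{0\}$ for some plane $\Pi$. Taking $s_j=\rho(y_j)$, we see that $\rho|h|\to0$ as $\rho\to\infty$. The ambient Hessian of $|x|^2$ is $(2+o(1))g$, so
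\begin{equation}\label{eq:hess}
\nabla^2_\Sigma\,\rho^2=(2+o(1))\,\varphi^*g\qquad\text{as }\rho\to\infty .
\end{equation}

(i) Choose $r_0>\rho(o)$ such that $\nabla^2_\Sigma\rho^2\geq\varphi^*g$ where $\rho\geq r_0$. Let $\gamma$ be any geodesic from $o$ that enters $\{\rho>r_0\}$; one exists by the Hopf--Rinow theorem. At some time we have $\rho\circ\gamma>r_0$ and $(\rho\circ\gamma)'>0$. From then on, $\rho^2\circ\gamma$ is increasing and convex, so it tends to infinity. Now \eqref{eq:hess} gives $(\rho^2\circ\gamma)''\to2$. Integrating twice, we find $\rho(\gamma(s))/s\to1$ and $(\rho\circ\gamma)'\to1$.

(ii) Let $s_j\to\infty$, fix $\delta\in(0,1/6)$, and blow down with $y_j=\gamma(\delta s_j)$. By (i), the base points converge to some $p\in\Pi$ with $|p|=\delta$, and $\Pi$ is tangent to the radial direction at $p$. Thus $0\in\Pi$. Choose polar coordinates on $\Pi$ with $\theta(p)=0$. The region
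\[
W=\{\delta\leq|x|\leq1-5\delta,\ |\theta|\leq\pi-\delta\}
\]
is simply connected, so it lifts to the blow-down. For large $j$, some piece of $\Sigma$ containing $y_j$ is therefore mapped by $\varphi/s_j$ onto a graph over $W$ whose $C^1$-norm tends to zero. Each point of $W$ is joined to $p$ by a circular arc and a radial segment in $W$ of total length at most $\pi\delta+1-6\delta$. Since $d(y_j)\leq\delta s_j$ and $\pi<5$, the piece lies in $\{d<s_j\}$ for large $j$. Along the subsequence, $\liminf A(s_j)/s_j^2\geq\area(W)$. Finally, $\area(W)\to\pi$ as $\delta\to0$.
\end{proof}

\begin{prop}\label{prop:surface}
Let $\Sigma$ be a complete orientable surface that satisfies \eqref{eq:growth}. Let $Q\geq0$ be a continuous function such that the form $q$ in \eqref{eq:q} is non-negative on Lipschitz functions of compact support. Then $Q=0$ and $\Sigma$ is isometric to $\R^2$.
\end{prop}

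\begin{proof}
Fix $N>0$ and let $T=e^N-1$. On $[0,T]$, define
\[
F(s)=1-\frac{\log(1+s)}{N},\qquad w=(F^2)''-(F')^2=\frac{N^{-2}+2N^{-1}F}{(1+s)^2},
\]
and extend both functions by zero. Note that $w$ is non-negative and non-increasing, and that
\[
\int_0^T w(s)\,s\,ds=1-\int_0^T F'(s)^2\,s\,ds\geq1-\frac1N .
\]
Let $f_\lambda=F(d/\lambda)$. By \ref{q:fiala},
\[
q(f_\lambda)+\int_\Sigma Qf_\lambda^2=\int_\Sigma|\nabla f_\lambda|^2+Kf_\lambda^2\ \leq\ 2\pi-\frac1{\lambda^2}\int_\Sigma w(d/\lambda).
\]
The superlevel sets of $w(d/\lambda)$ are balls. The layer cake formula, \eqref{eq:growth}, and Fatou's lemma give
\[
\liminf_{\lambda\to\infty}\frac1{\lambda^2}\int_\Sigma w(d/\lambda)\geq2\pi\int_0^Tw(s)\,s\,ds .
\]
Consequently,
\begin{equation}\label{eq:small}
\limsup_{\lambda\to\infty}\Big(q(f_\lambda)+\int_\Sigma Qf_\lambda^2\Big)\leq\frac{2\pi}{N}.
\end{equation}
As $\lambda\to\infty$, we have $f_\lambda\to1$ and $\nabla f_\lambda\to0$ uniformly on compact sets. Since $q\geq0$ and $N$ is arbitrary, it follows that $Q=0$. For $\eta\in C_c^\infty(\Sigma)$, the Cauchy--Schwarz inequality for $q$ and \eqref{eq:small} give
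\[
\Big(\int_\Sigma K\eta\Big)^2=\lim_{\lambda\to\infty}q(f_\lambda,\eta)^2\leq\frac{2\pi}{N}\,q(\eta).
\]
Hence $K=0$. The plane is the only complete flat surface that satisfies \eqref{eq:growth}.
\end{proof}

\section{A compactly supported deformation of the metric}

In this section, $(M,g)$ is asymptotically flat. We say that a function is \emph{Neumann} if its normal derivative vanishes along $\partial M$.

\begin{lemma}\label{lem:potential}
Let $\psi\in C^\infty_c(M)$ with $\int_M\psi>0$. For every large $r$, there are $a>0$ and a Neumann function $v\in C^\infty(M)$ such that
\[
\Delta v<\psi\ \text{ on }M\qquad\text{and}\qquad v=-a|x|^{-2}\ \text{ outside }B_r.
\]
\end{lemma}

\begin{proof}
Choose $r_0>2$ so that $\psi=0$ and $\Delta|x|^{-2}>0$ outside $B_{r_0}$. The Harnack inequality on annuli and the maximum principle give a constant $C$ such that
\begin{equation}\label{eq:harnack}
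\sup_{B_s}f\leq C\inf_{B_s}f
\end{equation}
whenever $s\geq r_0$ and $f\geq0$ is a harmonic Neumann function on $B_{2s}$.

We claim that, for large $r$, every positive harmonic Neumann function $f$ on $B_r$ satisfies $\int f\psi>0$. Otherwise, normalize a sequence of counterexamples to equal $1$ at a fixed point. By \eqref{eq:harnack}, a subsequence converges to a positive harmonic Neumann function $f$ on $M$ with $\int f\psi\leq0$. Applying \eqref{eq:harnack} to $f-\inf f$ shows that $f=1$. This contradicts $\int\psi>0$.

Let $w$ be the Neumann solution of $\Delta w=\psi-\varepsilon$ in $B_r$ that vanishes on $S_r$. If $\varepsilon=0$, its outward derivative at $y\in S_r$ is $\int P_y\psi$, where $P_y$ is the Poisson kernel of this mixed problem. Since $P_y$ is a positive harmonic Neumann function on $B_r$, this derivative is positive. We fix $\varepsilon>0$ so small that it remains positive on all of $S_r$.

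For small $a>0$, the function $z=w+a|x|^{-2}-ar^{-2}$ also vanishes on $S_r$ and has positive outward derivative there. Hence $z<0$ on $S_{r_1}$ for some $r_1\in(r_0,r)$. Let $\chi$ be a smooth concave function that is the identity near $(-\infty,\max_{S_{r_1}}z]$ and constant near $[0,\infty)$. Define
\[
v=-a|x|^{-2}+\chi(z)-\chi(0)\qquad\text{on }B_r\setminus B_{r_1}.
\]
Since $0\leq\chi'\leq1$ and $\chi''\leq0$, on this annulus we have
\[
\Delta v\leq(1-\chi')\,\Delta(-a|x|^{-2})+\chi'\,\Delta w<0=\psi .
\]
The function $v$ equals $w$ plus a constant near $S_{r_1}$, and it equals $-a|x|^{-2}$ near $S_r$. We extend it inwards and outwards by these formulas.
\end{proof}

\begin{prop}\label{prop:deform}
Suppose that $R\geq0$, that $\partial M$ is minimal or empty, and that $g$ is not flat. There are $r>1$, $b>0$, and metrics $g_\lambda$, $\lambda>2r$, with the following properties.
\begin{enumerate}[(i)]
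\item $g_\lambda$ has positive scalar curvature in $B_\lambda$ and equals $g$ outside $B_\lambda$.
\item For $g$ and each $g_\lambda$, $\partial M$ is minimal and the spheres $S_s$ with $s\geq r$ are strictly mean-convex.
\item $g/2\leq g_\lambda\leq2g$.
\item Outside $B_r$ we have $g_\lambda=u_\lambda^4\,g$, where $0<u_\lambda\leq1$ and $u_\lambda\to1-b|x|^{-2}$ as $\lambda\to\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
In dimension three, $\Ric\neq0$ at some interior point. Let $k=-\beta\Ric$, where $\beta\geq0$ is a bump function at this point with compact support in the interior. Define
\[
8\psi=\frac{d}{dt}\Big|_{t=0}R(g+tk)=-\Delta\tr k+\divg\divg k+\beta|\Ric|^2.
\]
Then $\int\psi>0$. Take $v$ and $a$ from Lemma \ref{lem:potential}, with $r$ so large that $k$ is supported in $B_r$ and (ii) holds for $g$.

Let $\zeta$ be a smooth non-increasing function that equals $1$ on $[0,1/2]$, is positive on $[0,1)$, and vanishes on $[1,\infty)$. Define $v_\lambda$ by
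\[
dv_\lambda=\zeta(|x|/\lambda)\,dv\quad\text{on }M,\qquad v_\lambda=0\quad\text{outside }B_\lambda .
\]
Then $|v_\lambda-v|\leq4a\lambda^{-2}$, and $v_\lambda-v$ is constant on $B_r$. Outside $B_r$, $v_\lambda$ is a non-decreasing function of $|x|$ and $\Delta v_\lambda\leq\zeta(|x|/\lambda)\,\Delta v$. For $t>0$ small, put
\[
u_\lambda=1+tv_\lambda,\qquad g_\lambda=u_\lambda^4\,(g+tk).
\]
The scalar curvature of $g_\lambda$ is given by $u_\lambda^5R(g_\lambda)=R(g+tk)\,u_\lambda-8\Delta_{g+tk}u_\lambda$. On $B_\lambda\setminus B_r$, this equals $Ru_\lambda-8t\Delta v_\lambda>0$. On the closure of $B_r$, it equals
\[
Ru_\lambda+8t(\psi-\Delta v)+O(t^2),
\]
uniformly in $\lambda$. We may thus fix $t$, independently of $\lambda$, so that (i) and (iii) hold. Then (iv) holds with $b=ta$. Along $\partial M$ and the spheres in (ii), the mean curvature changes from $H$ to $u_\lambda^{-3}(u_\lambda H+4\partial_\nu u_\lambda)$. Since $\partial_\nu u_\lambda$ vanishes on $\partial M$ and is non-negative on these spheres, (ii) follows.
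\end{proof}

\section{Stable minimal immersions with bounded trace}\label{sec:bounded}

\begin{prop}\label{prop:bounded}
Let $(M,g)$ be asymptotically flat with horizon boundary. A complete stable minimal immersion $\varphi:\Sigma\to M$ with bounded trace is an embedding onto a component of $\partial M$.
\end{prop}

\begin{proof}
Let $X$ be the union of $\partial M$ and the closure of $\varphi(\Sigma)$. By \ref{q:curv}, each point of $X$ is the center of a minimal disk in $X$ of fixed size and uniformly bounded curvature. The surfaces parallel to these disks at small distance $\delta$ have mean curvature $O(\delta)$, uniformly.

Choose $r$ such that $X\subset B_{r-1}$ and $S_r$ is strictly mean-convex. Given $H>0$ less than the mean curvature of $S_r$, choose $\delta>0$ so small that the parallel surfaces have mean curvature less than $H$. Let $\Omega_H$ minimize
\[
\area(\partial\Omega)-H\vol(\Omega)
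\]
among sets of finite perimeter with $\{\dist(\,\cdot\,,X)<\delta\}\subset\Omega\subset B_r$.

The boundary of $\Omega_H$ touches neither obstacle. Indeed, at a point of contact with the inner one, $\Omega_H$ contains the inner side of the surface parallel to the disk through a nearest point of $X$. This surface has mean curvature less than $H$. By the divergence theorem, pushing it slightly outwards near the point of contact and adding the enclosed region to $\Omega_H$ decreases the functional. The argument at $S_r$ is symmetric.

Thus $\partial\Omega_H$ is a smooth, closed, embedded, strongly stable surface of constant mean curvature $H$. Comparison with $B_r$ bounds its area by $\area(S_r)$. By \ref{q:curv}, these surfaces subconverge as $H\to0$ to a closed minimal surface, which must lie in $\partial M$. Since $X\subset\Omega_H\subset B_r$ and the complement of a collar of $\partial M$ is connected, we conclude that $X=\partial M$. So $\varphi$ covers a component of $\partial M$. This component is a sphere, and the covering is trivial.
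\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:planes}]
Stability lifts to covers \cite[Theorem 1]{FCS}. We may therefore assume that $\Sigma$ is orientable, as the injectivity proven below rules out a non-trivial orientation cover. By Lemma \ref{lem:growth} and Proposition \ref{prop:surface}, $\Sigma$ is isometric to $\R^2$, $h=0$, and $R\circ\varphi=0$. It remains to see that $\varphi$ is proper and injective.

Take $o=0\in\R^2$, and let $\Lambda$ be a Lipschitz constant for $\rho=|\varphi|$. Suppose that $\rho$ is unbounded along the ray in a unit direction $e$. Then $\rho(se)/s\to1$ by Lemma \ref{lem:growth}. Hence, for large $s$, we have $\rho(se')\geq s/3$ for all unit $e'$ with $|e-e'|\leq1/(2\Lambda)$. There is such a direction $e$ to begin with, and finitely many repetitions of this step cover the circle. Thus $\rho(z)\geq|z|/3$ for large $|z|$, and $\varphi$ is proper.

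Consider the maps $\varphi_s(z)=\varphi(sz)/s$ on the annulus $\{1/2\leq|z|\leq2\}$. They are totally geodesic isometric immersions for metrics that tend to the Euclidean one in $C^1$, so their second derivatives tend to zero. They are therefore injective for large $s$. Now suppose that $\varphi(z_1)=\varphi(z_2)$ with $z_1\neq z_2$. The two tangent planes share a direction. By uniqueness of geodesics, there are unit vectors $e_1,e_2$ with $\varphi(z_1+se_1)=\varphi(z_2+se_2)$ for all $s$. For large $s$, the points $e_1+z_1/s$ and $e_2+z_2/s$ are distinct and lie in the annulus. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:schw}]
By Proposition \ref{prop:bounded}, we need only exclude unbounded immersions. For these, Theorem \ref{thm:planes} and the Gauss equation give $\Ric(\nu,\nu)=0$. On the other hand,
\[
\Ric_{ij}=m|x|^{-3}\big(\delta_{ij}-3|x|^{-2}x_ix_j\big)+o(|x|^{-3}).
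\]
The geodesic $\gamma$ of Lemma \ref{lem:growth} is asymptotically radial and orthogonal to $\nu$. Along it, $\Ric(\nu,\nu)=(m+o(1))|x|^{-3}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:schoen}]
Write $\Sigma=\partial\Omega$. Suppose that $g$ is not flat, and apply Proposition \ref{prop:deform}. By (ii) and the maximum principle, all closed minimal surfaces of $g$ and of $g_\lambda$ lie in $B_r$. In particular, $\Sigma$ has an unbounded component. This component is a Euclidean plane by Theorem \ref{thm:planes}. Since $|x|$ is Lipschitz,
\begin{equation}\label{eq:diverge}
\int_{\Sigma\setminus B_r}|x|^{-2}=\infty .
\end{equation}

Fix $\lambda>2r$. The area that a surface $\Gamma$ loses when $g$ is replaced by $g_\lambda$ is
\[
\mathcal D(\Gamma)=\area_g(\Gamma\cap B_\lambda)-\area_{g_\lambda}(\Gamma\cap B_\lambda).
\]
For each integer $j>\lambda$, let $\Omega_j$ have least $g_\lambda$-perimeter in $B_{2j}$ among the admissible sets that agree with $\Omega$ outside $B_j$. Let $\Sigma_j$ be its reduced boundary. Within $B_{2j}$, the $g_\lambda$-area of $\Sigma_j$ is at most that of $\Sigma$, while its $g$-area is at least that of $\Sigma$. Subtracting, we obtain
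\begin{equation}\label{eq:compare}
\mathcal D(\Sigma)\leq\mathcal D(\Sigma_j).
\end{equation}

We estimate the right side. Comparing $\Omega_j$ with $\Omega_j\cup B_r$ and using (iii) twice gives
\[
\mathcal D(\Sigma_j\cap B_r)\leq\area_g(\Sigma_j\cap B_r)\leq4\area_g(S_r).
\]
By \ref{q:gmt}, a subsequence of $\Sigma_j$ converges to a possibly empty area-minimizing boundary for $g_\lambda$. This metric is asymptotically flat with non-negative scalar curvature. By Theorem \ref{thm:planes} and (i), the unbounded components of the limit avoid $B_\lambda$. Its other components lie in $B_r$. So the limit avoids $B_\lambda\setminus B_r$. Since the area measures converge and $u_\lambda=1$ outside $B_\lambda$, along the subsequence we have
\[
\mathcal D(\Sigma_j\setminus B_r)=\int_{\Sigma_j\setminus B_r}(u_\lambda^{-4}-1)\,d\mu_{g_\lambda}\to0.
\]
Thus $\mathcal D(\Sigma)\leq4\area_g(S_r)$. By (iii), $\mathcal D(\Sigma\cap B_r)\geq-\area_g(\Sigma\cap B_r)$, and so
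\[
\int_{\Sigma\setminus B_r}(1-u_\lambda^4)\,d\mu_g\leq4\area_g(S_r)+\area_g(\Sigma\cap B_r).
\]
The right side does not depend on $\lambda$. By (iv) and Fatou's lemma, letting $\lambda\to\infty$ contradicts \eqref{eq:diverge}.

Hence $g$ is flat. If $\partial M$ were not empty, with principal curvatures $\pm\kappa$, its normal exponential map would have Jacobian $1-s^2\kappa^2\leq1$. The volume of $M$ would then grow at most linearly, which is absurd. So $M$ is a complete flat manifold without boundary and with cubic volume growth, that is, $\R^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cmc}]
Suppose that $\Sigma_j$ are such surfaces, that all meet one compact set, and that $\area(\Sigma_j)\to\infty$. By \ref{q:cmc}, their mean curvatures tend to zero and their second fundamental forms are uniformly bounded. With base points in the compact set, they subconverge to a complete minimal immersion $\varphi:\Sigma\to M$. The surface $\Sigma$ is not compact, because the $\Sigma_j$ are connected and their areas diverge.

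The limit is stable, by a familiar device; compare \cite{BB,EM}. Transplant $f\in C^\infty_c(\Sigma)$ to a function $f_j$ on $\Sigma_j$. Its mean value is $m_j=O(1/\area(\Sigma_j))$. The functions $V_j=|h_j|^2+\Ric(\nu_j,\nu_j)$ are uniformly bounded, so
\[
0\leq\int_{\Sigma_j}|\nabla f_j|^2-V_j(f_j-m_j)^2=\int_{\Sigma_j}|\nabla f_j|^2-V_jf_j^2+O\Big(\frac1{\area(\Sigma_j)}\Big).
\]
In the limit, this is the stability inequality for $f$. By Proposition \ref{prop:bounded}, $\varphi$ is unbounded. Theorem \ref{thm:planes} now yields a plane of the kind we have excluded.
\end{proof}

\appendix

\section{Conventions}\label{app:conv}

Throughout, $(M,g)$ is a connected complete Riemannian $3$-manifold, possibly with boundary. We write $R$ for its scalar curvature. It is \emph{asymptotically flat} if the complement of a compact set is diffeomorphic to $\{x\in\R^3:|x|>1/2\}$ and, in this chart,
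\[
|g_{ij}-\delta_{ij}|+|x||\partial g_{ij}|+|x|^2|\partial^2g_{ij}|=o(1).
\]
We extend $|x|$ from $\{|x|\geq1\}$ to a smooth positive function on $M$ that is at most $1$ elsewhere, and put $B_r=\{|x|<r\}$ and $S_r=\{|x|=r\}$. The manifold is \emph{asymptotic to Schwarzschild} with mass $m$ if $c_{ij}=g_{ij}-(1+m/(2|x|))^4\delta_{ij}$ satisfies
\[
|c_{ij}|+|x||\partial c_{ij}|+|x|^2|\partial^2c_{ij}|=o(|x|^{-1}).
\]
It has \emph{horizon boundary} if its closed minimal surfaces are precisely the components of $\partial M$. In that case $M$ is diffeomorphic to $\R^3$ with finitely many balls removed \cite[Lemma 4.1]{HI}.

Immersions are two-sided, with connected domain without boundary. We write $\nu$, $h$, $H$, and $K$ for the unit normal, the second fundamental form, the mean curvature, and the Gauss curvature. An immersion with constant $H$ is \emph{(strongly) stable} if
\[
\int_\Sigma|\nabla f|^2\geq\int_\Sigma(|h|^2+\Ric(\nu,\nu))f^2\qquad\text{for all }f\in C_c^\infty(\Sigma).
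\]
It is \emph{volume-preserving stable} if this holds whenever $\int_\Sigma f=0$. When $H=0$, the Gauss equation reads $|h|^2+\Ric(\nu,\nu)=Q-K$.

Suppose that $\partial M$ is minimal or empty, and attach an exterior collar to $M$ along $\partial M$. A set of locally finite perimeter is \emph{admissible} if it contains the collar. Its perimeter counts any part of its boundary that lies on $\partial M$. An \emph{area-minimizing boundary} is the boundary of an admissible set whose perimeter cannot be decreased by an admissible change in a bounded region. By standard approximation, it makes no difference to allow only smooth competitors, as is done in \cite{CCE}.

\section{Results quoted from the literature}\label{app:quoted}

Besides linear elliptic theory and the compactness of pointed immersions with bounded curvature, we use the following facts.

\begin{enumerate}[(B1)]
\renewcommand{\theenumi}{(B\arabic{enumi})}
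\renewcommand{\labelenumi}{\theenumi}

\item\label{q:curv} \emph{Curvature estimate} \cite[Main Theorem and its local version]{RST}. Let $\varphi$ be a complete strongly stable CMC immersion into a $3$-manifold. Suppose that the ambient ball of radius $s$ about $\varphi(y)$ is relatively compact and has sectional curvatures in $[-s^{-2},s^{-2}]$. Then $|h|(y)\leq C/s$ for a universal constant $C$. Near $\partial M$, we apply this in a smooth extension of $M$.

\item\label{q:GL} \emph{Bernstein theorem} \cite{GL}. Consider a stable minimal immersion into $\R^3\setminus\{0\}$ that is complete away from the origin, meaning that every divergent path of finite length tends to $0$. Then the closure of its image is a plane.

\item\label{q:fiala} \emph{Integrated Fiala--Hartman inequality} \cite[Lemma 2.3]{BC}. Let $\Sigma$ be a complete, non-compact, orientable surface. If $\xi\in C^2([0,T])$ is non-increasing and convex with $\xi(T)=0$, then
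\[
\int_{\{d<T\}}K\,\xi(d)^2\leq2\pi\,\xi(0)^2-\int_{\{d<T\}}(\xi^2)''(d).
\]

\item\label{q:gmt} \emph{Sets of least perimeter} \cite{Giu}, \cite[Theorem 1.3]{HI}. Perimeter, with or without a volume term, attains its minimum in a bounded region subject to obstacles and prescribed exterior data. In dimension three, minimizers are smooth away from the obstacles. Admissible sets that minimize perimeter on an exhaustion of $M$ subconverge, together with their area measures, to a set with area-minimizing boundary. Such a boundary is $C^{1,1}$. Since $\partial M$ is minimal, the strong maximum principle shows that its components are either components of $\partial M$ or properly embedded stable minimal surfaces in the interior.

\item\label{q:cmc} \emph{Volume-preserving stable surfaces} \cite{CY}, \cite[Section 2]{EM}. Let $(M,g)$ be orientable and asymptotically flat with $R\geq0$. A connected closed volume-preserving stable CMC surface $\Sigma$ satisfies $H^2\area(\Sigma)\leq64\pi$. If $|H|\leq1$, then $|h|$ is bounded in terms of $(M,g)$ alone.
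\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AR} M.~Anderson and L.~Rodr\'iguez, \emph{Minimal surfaces and $3$-manifolds of nonnegative Ricci curvature}, Math. Ann. \textbf{284} (1989), 461--475.

\bibitem{BB} J.~L.~Barbosa and P.~B\'erard, \emph{Eigenvalue and ``twisted'' eigenvalue problems, applications to CMC surfaces}, J. Math. Pures Appl. \textbf{79} (2000), 427--450.

\bibitem{BC} P.~B\'erard and P.~Castillon, \emph{Inverse spectral positivity for surfaces}, Rev. Mat. Iberoam. \textbf{30} (2014), 1237--1264.

\bibitem{Car} A.~Carlotto, \emph{Rigidity of stable minimal hypersurfaces in asymptotically flat spaces}, Calc. Var. Partial Differential Equations \textbf{55} (2016), Art.~54.

\bibitem{CCE} A.~Carlotto, O.~Chodosh, and M.~Eichmair, \emph{Effective versions of the positive mass theorem}, Invent. Math. \textbf{206} (2016), 975--1016.

\bibitem{CS} A.~Carlotto and R.~Schoen, \emph{Localizing solutions of the Einstein constraint equations}, Invent. Math. \textbf{205} (2016), 559--615.

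\bibitem{CEM} O.~Chodosh, M.~Eichmair, and V.~Moraru, \emph{A splitting theorem for scalar curvature}, Comm. Pure Appl. Math. \textbf{72} (2019), 1231--1242.

\bibitem{CY} D.~Christodoulou and S.-T.~Yau, \emph{Some remarks on the quasi-local mass}, Contemp. Math. \textbf{71} (1988), 9--14.

\bibitem{CM} T.~H.~Colding and W.~P.~Minicozzi II, \emph{Estimates for parametric elliptic integrands}, Int. Math. Res. Not. (2002), 291--297.

\bibitem{EK} M.~Eichmair and T.~Koerber, \emph{Schoen's conjecture for limits of isoperimetric surfaces}, arXiv:2303.12200.

\bibitem{EM} M.~Eichmair and J.~Metzger, \emph{On large volume preserving stable CMC surfaces in initial data sets}, J. Differential Geom. \textbf{91} (2012), 81--102.

\bibitem{FCS} D.~Fischer-Colbrie and R.~Schoen, \emph{The structure of complete stable minimal surfaces in $3$-manifolds of nonnegative scalar curvature}, Comm. Pure Appl. Math. \textbf{33} (1980), 199--211.

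\bibitem{Giu} E.~Giusti, \emph{Minimal surfaces and functions of bounded variation}, Birkh\"auser, 1984.

\bibitem{GL} R.~Gulliver and H.~B.~Lawson, \emph{The structure of stable minimal hypersurfaces near a singularity}, Proc. Sympos. Pure Math. \textbf{44} (1986), 213--237.

\bibitem{HSY} S.~He, Y.~Shi, and H.~Yu, \emph{Foliation of area minimizing hypersurfaces in asymptotically flat manifolds and Schoen's conjecture}, arXiv:2406.16242.

\bibitem{HI} G.~Huisken and T.~Ilmanen, \emph{The inverse mean curvature flow and the Riemannian Penrose inequality}, J. Differential Geom. \textbf{59} (2001), 353--437.

\bibitem{Liu} G.~Liu, \emph{$3$-manifolds with nonnegative Ricci curvature}, Invent. Math. \textbf{193} (2013), 367--375.

\bibitem{Loh} J.~Lohkamp, \emph{Scalar curvature and hammocks}, Math. Ann. \textbf{313} (1999), 385--407.

\bibitem{MSW} O.~Munteanu, C.-J.~A.~Sung, and J.~Wang, \emph{Area and spectrum estimates for stable minimal surfaces}, J. Geom. Anal. \textbf{33} (2023).

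\bibitem{Pog} A.~V.~Pogorelov, \emph{On the stability of minimal surfaces}, Soviet Math. Dokl. \textbf{24} (1981), 274--276.

\bibitem{RST} H.~Rosenberg, R.~Souam, and E.~Toubiana, \emph{General curvature estimates for stable $H$-surfaces in $3$-manifolds and applications}, J. Differential Geom. \textbf{84} (2010), 623--648.

\bibitem{SY} R.~Schoen and S.-T.~Yau, \emph{On the proof of the positive mass conjecture in general relativity}, Comm. Math. Phys. \textbf{65} (1979), 45--76.

\bibitem{White} B.~White, \emph{Curvature estimates and compactness theorems in $3$-manifolds for surfaces that are stationary for parametric elliptic functionals}, Invent. Math. \textbf{88} (1987), 243--256.

\end{thebibliography}

\end{document}
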